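# On the relations among Chern forms of tautological bundles on $SL_n/P$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the algebra generated by the Chern forms of any number of tautological bundles, of arbitrary ranks and total rank $k$, on a partial flag manifold of $\mathbb C^n$. Antisymmetrizing the Shapiro–Shapiro relations gives all relations in degrees up to $4(n-k)$, and this bound is sharp. When all the bundles are used and their ranks are bounded, the dimension of the algebra is asymptotic to the number of score sequences of multipartite tournaments. A natural representation-theoretic formula for the exact dimension is false.

**Version française abrégée.** On considère l'algèbre engendrée par les formes de Chern de fibrés tautologiques de rang total $k$ sur $SL_n/P$. Les relations de Shapiro–Shapiro antisymétrisées la présentent jusqu'au degré $4(n-k)$, et cette borne est optimale. Pour $k=n$ et des rangs bornés, elles déterminent asymptotiquement sa dimension.

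## §1. Introduction.

Let $V_1,\dots,V_r$ be some or all of the successive quotients of the tautological filtration on a partial flag manifold of $\mathbb C^n$. Write $n_i$ for their ranks, $k=\sum n_i$ and $d=n-k$. A Hermitian metric on $\mathbb C^n$ induces metrics on the $V_i$. Let $\mathcal A$ be the algebra generated by all their Chern forms, with $\deg c_j=j$.

Split $\{1,\dots,n\}$ into blocks $B_1,\dots,B_r$ of sizes $n_i$, followed by a set $B_0$ of size $d$. Put $W=\prod_{i\ge1}S_{n_i}$ and $\mathcal S=\mathbb C[x_1,\dots,x_k]^W$. Regarding the $x_a$, $a\in B_i$, as Chern roots of $V_i$, we write $\mathcal A=\mathcal S/\mathcal I$.

When all ranks are $1$, B. and M. Shapiro [SS] proved that $\mathcal I$ equals
$$I_{k,n}=\big(x_I^{|I|(n-|I|)+1}:\ \emptyset\ne I\subset\{1,\dots,k\}\big),\qquad x_I=\sum_{a\in I}x_a .$$
Postnikov, Shapiro and Shapiro [PSS] extended this to $G/B$ and showed that for $SL_n/B$ the dimension is the number of forests on $n$ vertices. Both papers ask for an extension to partial flags. The later theory of power ideals [Wa], [AP], [HR], [CL] treats algebras generated in degree $1$, which corresponds to line bundles.

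Let $\Delta$ be the product of the Vandermonde determinants of the blocks, and put $\mathcal J=\{f\in\mathcal S:\Delta f\in I_{k,n}\}$. This ideal is generated by the polynomials
$$\Delta^{-1}\sum_{w\in W}\operatorname{sgn}(w)\,w\big(x^\beta x_I^{|I|(n-|I|)+1}\big),$$
where $x^\beta$ runs over a monomial basis of $\mathbb C[x]$ over $\mathcal S$.

Orient the complete multipartite graph with parts $B_0,\dots,B_r$, and list the outdegrees within each of $B_1,\dots,B_r$ in decreasing order. Let $\sigma$ be the number of *score sequences* so obtained.

**1.1. Theorem.** *For any number of bundles of any ranks:*

*(a) $\mathcal J\subset\mathcal I$ and $\dim\mathcal S/\mathcal J=\sigma$.*

*(b) The map $\mathcal S/\mathcal J\to\mathcal A$ is an isomorphism in degrees $\le4(n-k)$. For the ranks $(2,2)$ and every $n>4$, it is not injective in degree $4(n-k)+1$.*

*(c) For fixed ranks and $n\to\infty$, one has $\sigma\sim n^k/\prod n_i!$ and $\sigma-\dim\mathcal A=O(n^{k-4})$. This order is exact whenever two of the ranks exceed $1$.*

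*(d) If $k=n$ and all ranks are at most a fixed $\kappa$, then $\dim\mathcal A/\sigma\to1$ uniformly as $n\to\infty$.*

**1.2. Example.** Let $h_m$ be the complete symmetric polynomials. Singletons $I$ give $h_m(V_i)=0$ for $m>n-n_i$. Pairs meeting two blocks then give
$$h_{n-n_i}(V_i)\,h_{n-n_j-1}(V_j)+h_{n-n_i-1}(V_i)\,h_{n-n_j}(V_j)=0.$$
For $Gr(2,4)$ one has $\sigma=7$ and $\dim\mathcal A=6$.

For $k=n$, let $\nu$ be the number of non-isomorphic irreducible $\prod U(n_i)$-modules in the exterior algebra of the holomorphic tangent space. Then $\dim\mathcal A=\nu$ for both complete flag manifolds and Grassmannians. This does not persist.

**1.3. Proposition.** *One always has $\dim\mathcal A\le\nu$. The inequality is strict for the ranks $(2,2,2,2)$, $n=8$.*

**1.4. Remark.** We do not obtain a presentation in all degrees for every $P$. The generators of $\mathcal J$ are Gysin images of the relations of [SS], so $\mathcal J\subset\mathcal I$ is in the spirit of the pointwise Gysin formulas of [DF]. Invariants of power-ideal quotients under Young subgroups, and their description by lattice points, appear in [RRT]. The main content of 1.1 is in (b)–(d).

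## §2. Proofs.

### On curvature matrices and graphs

Let $\Lambda$ be the exterior algebra on generators $\theta_{ab}$, with $a,b$ in different sets $B_0,\dots,B_r$. By the Maurer–Cartan equation, the curvature of $V_i$ at the base point is, up to a common constant,
$$\Omega_i=\Big(\sum_{c\notin B_i}\theta_{ac}\theta_{cb}\Big)_{a,b\in B_i}.$$
Chern forms are invariant, so $\mathcal I=\{f:f(\Omega)=0\}$. Here $\mathcal S$ is identified with the invariant polynomials on $\bigoplus\mathfrak{gl}_{n_i}$. The group $H=\prod U(n_i)\supset W$ acts on $\Lambda$ by conjugation. We write $R$ for averaging over $H$.

Put $\gamma_{ab}=\theta_{ab}\theta_{ba}=-\gamma_{ba}$. These elements commute and have square zero. For a multigraph $G$, possibly with a root, take such variables for its edges. Let $A(G)$ be generated by the sums $v_a=\sum_b\gamma_{ab}$ over the edges at each non-root vertex $a$. Loops do not contribute. Let $\delta_G(I)$ count the edges leaving a set $I$ of non-root vertices.

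**2.1. Proposition** [PSS, Theorems 3, 4]. *The relations among the $v_a$ are generated by the $x_I^{\delta_G(I)+1}$, and $\dim A(G)$ is the number of forests in $G$.*

For a set $S$ of oriented edges, put $\gamma_S=\prod\gamma_{ab}$ and $\alpha_S=\prod(x_a-x_b)$, with $x_{\rm root}=0$. The coefficient of $\gamma_S$ in $g(v)$ is $\langle g,\alpha_S\rangle$, where $\langle g,F\rangle=(g(\partial)F)(0)$.

Let $\Gamma$ be the complete multipartite graph of §1, with $B_0$ collapsed to a root. Its $v_a$ are the diagonal entries of the $\Omega_i$.

**2.2. Lemma.** *There is a graded linear isomorphism $A(\Gamma)^W\cong\mathcal S/\mathcal J$ under which $R$ becomes the map $f\mapsto f(\Omega)$. In particular $\mathcal J\subset\mathcal I$, and*
$$\mathcal I/\mathcal J\cong\mathcal K:=\ker R\cap A(\Gamma)^W.$$

*Proof.* For $g\in\mathcal S$ put $g^\natural(X)=\int_Hg(\operatorname{diag}uXu^{-1})\,du$. Then $R(g(v))=g^\natural(\Omega)$.

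Let $(\ ,\ )$ be the differential pairing on matrices defined by the trace form. Harish-Chandra's formula [HC] says that an invariant operator $f(\partial)$ acts on the diagonal restrictions of invariants as $\Delta^{-1}f(\partial)\Delta$. Hence
$$\langle\Delta f,\Delta F\rangle=\langle\Delta,\Delta\rangle\,(f,F)\qquad(f,F\in\mathcal S).\tag{1}$$
Also $(g^\natural,F)=\langle g,F\rangle$, so $\natural$ is bijective.

A polynomial is orthogonal to the ideal in 2.1 exactly when its degree along the indicator vector of each $I$ is at most $\delta_G(I)$. This degree is additive on products, and for $\Delta$ it equals $|I|(n-|I|)-\delta_\Gamma(I)$. Thus $\Delta F\perp I_{k,n}$ if and only if $F$ is orthogonal to the ideal of $\Gamma$. Both ideals are $W$-stable, so (1) shows that $g^\natural\in\mathcal J$ if and only if $g(v)=0$. $\square$

*Proof of 1.1(a).* The outdegree vectors of $\Gamma$ are equinumerous with its forests [KW]. On these vectors $x_I$ takes at most $\delta_\Gamma(I)+1$ values. By 2.1, $A(\Gamma)$ is therefore the associated graded of the algebra of functions on them. So $\dim A(\Gamma)^W$ is the number of $W$-orbits, which is $\sigma$. $\square$

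We shall repeatedly use the following identification. Let $M$ be an $H$-stable span of generators $\theta_{ab}$, disjoint from the span $M^*$ of the corresponding $\theta_{ba}$. Then $\Lambda^jM\otimes\Lambda^jM^*=\operatorname{End}\Lambda^jM$. After a sign depending only on $j$, the monomial $\prod\gamma_{ab}$ is the projector onto $\bigwedge\theta_{ab}$. The *trace* is thus an invariant functional equal to $1$ on these monomials. Write $E_a$ for the diagonal matrix units.

**2.3. Lemma.** *Let $Z\in\bigotimes_i(\operatorname{End}V_i)^{\otimes t_i}$ be a sum of tensor products of diagonal matrices. If $R(Z)=0$, then the $W$-average of $Z$ is zero.*

*Proof.* The permutation-invariant multilinear forms in diagonal matrices are spanned by products of traces of products. These extend to $H$-invariant forms. $\square$

### On the range of degrees

Let $*$ be an auxiliary index on which $H$ does not act.

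**2.4. Lemma.** *Let $I_1\subset B_1$ have $p\ge1$ elements, let $b\in B_2$, and put $U=B_2\cup\dots\cup B_r$. Let $C\neq0$ be a polynomial of degree at most $s$ in*
$$\gamma_{ab},\quad z_a=\sum_{c\in U\setminus b}\gamma_{ac}\quad(a\in I_1),\qquad z=\sum_{a\in B_1\setminus I_1}\gamma_{ab},$$
*symmetric under permutations of $I_1$. Put $h=\min(p,s)$. Then*
$$R\Big(C\prod_{a\in I_1}\gamma_{a*}\otimes E_b^{\otimes h}\Big)\ne0 .$$
*The factors $E_b$ may be omitted if $n_2=1$, or if $C$ is a polynomial in the $z_a+\gamma_{ab}$.*

*Proof.* For a matrix $g$ indexed by $U\cup\{*\}$, consider $\tau_g(Z)=\operatorname{tr}(Z\cdot\Lambda(1\otimes g))$. This functional is $U(n_1)$-invariant. It sends $\prod_a\prod_{c\in T_a}\gamma_{ac}$ to the product of principal minors $\prod_a\det g_{T_a}$. Take
$$g=\begin{pmatrix}X+\xi\xi^*&\xi\\ \xi^*&1\end{pmatrix},\qquad\text{so that}\quad\det g_{T\cup *}=\det X_T .$$
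Write $C=\sum_{l\le n_1-p}C_lz^l$. Then
$$\tau_g\Big(C\prod\gamma_{a*}\Big)=\sum_l l!\binom{n_1-p}{l}(X_{bb}+|\xi_b|^2)^lF_l(X).\tag{2}$$
Here $F_l$ is obtained from $C_l$ by the substitution
$$\prod_a\gamma_{ab}^{\epsilon_a}z_a^{j_a}/j_a!\ \longmapsto\ \prod_aP_{\epsilon_a,j_a}(X),$$
where $P_{\epsilon,j}$ is the sum of $\det X_T$ over all $T$ with $|T\cap\{b\}|=\epsilon$ and $|T\setminus b|=j$.

We have $P_{0,0}=1$. The other $2|U|-1$ functions are algebraically independent, since the characteristic polynomials of a matrix and of a maximal proper principal submatrix can be prescribed generically. As $C_l$ is symmetric, $C_l\neq0$ implies $F_l\ne0$.

Conjugate $g$ by $u\in H$, and let $e\in V_2$ be the image under $u$ of the $b$-th basis vector. The $P_{0,j}$ become the coefficients of $e^*\operatorname{adj}(t+X)e$, while $P_{1,j}+P_{0,j+1}$ is unchanged. Thus $F_l$ becomes a function $F_l(X;e)$ in the space $\mathcal H_h$ of polynomials of bidegree $(h,h)$ restricted to the unit sphere of $V_2$.

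Suppose the average in the lemma vanishes. Linear functionals of $(ee^*)^{\otimes h}$ give all of $\mathcal H_h$. Hence (2), as a function of $e$, is orthogonal to $\mathcal H_h$. Take the largest $l$ with $C_l\ne0$, extract the part of degree $2l$ in $\xi$, and average over unit vectors $\xi\in V_2$. The average of $|e^*\xi|^{2l}$ is a positive constant. So $F_l(X;\cdot)\perp\mathcal H_h$, and $F_l=0$, a contradiction.

In the last two cases of the lemma, $F_l$ does not depend on $e$, so orthogonality to constants suffices. $\square$

Assume $d\ge1$ and write $B_0=\{c_1,\dots,c_d\}$. Put $y_a=\sum_t\gamma_{ac_t}$. Every $D\in A(\Gamma)$ has a unique expansion $D=\sum_mD_my^m$, where $m\in\{0,\dots,d\}^k$ and $D_m$ involves no edges at the root.

**2.5. Lemma.** *If $0\neq D\in\mathcal K$ is homogeneous, then $\deg D>4d$. Moreover, $D_m\ne0$ for some $m$ with at least four entries $\ge d-1$.*

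*Proof.* Among the $m$ with $D_m\neq0$ and $|m|$ maximal, choose one that is decreasing in each block and minimal in the blockwise dominance order. Put
$$I=\{a:m_a=d\},\qquad s=\deg D_m,\qquad Y=\prod_a\prod_{t\le m_a}\gamma_{ac_t}.$$

*Step 1: $R(D_mY)=0$.* Let $M$ be the span of the $\theta_{ac_t}$. Then $y^{m'}/m'!$ is the projector onto the weight space $m'$ of $\Lambda M$. The monomial $Y$ projects onto a highest weight vector of weight $m$. Let $\Pi$ be the orthogonal projector onto the irreducible $H$-module generated by this vector.

The equivariant map $Z\mapsto\Pi Z\Pi$ kills $y^{m'}$ unless the sorted $m'$ is dominated by $m$. By minimality, it sends $D$ to a positive multiple of $\sum_ww(D_mY)$. This proves the claim.

By taking traces, we may delete from $Y$ all factors belonging to any pair $(B_i,c_t)$ and preserve the vanishing.

*Step 2: the form of $D_m$.* Write $D=g(v)$. The coefficient of $\gamma_S$ in $D_m$ is $\langle g,\alpha_Sx^m\rangle/m!$. For $b\notin I$ and $|S'|=s-1$, maximality of $|m|$ gives $\langle g,\alpha_{S'}x_bx^m\rangle=0$.

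So the coefficient vanishes if $S$ has an edge with both ends outside $I$. It is unchanged when an edge $ab$ is replaced by $ab'$ with $b,b'\notin I$. Therefore $D_m$ is a polynomial in the $\gamma_{ab}$ with $a,b\in I$, and in the sums $\sum_{b\notin I\cup B_0}\gamma_{ab}$ with $a\in I$. It is symmetric in each $I\cap B_i$.

*Step 3: some block contains two elements of $I$.* Suppose not, and let $b_i$ be the element of $I\cap B_i$ when there is one. By Step 2, $D_m\in\bigotimes_{i<j}L_{ij}$. Here $L_{ij}$ is generated by those of
$$\gamma_{b_ib_j},\qquad\sum_{c\in B_j\setminus I}\gamma_{b_ic},\qquad\sum_{c\in B_i\setminus I}\gamma_{b_jc}$$
that are defined.

If both $b_i$ and $b_j$ exist, then $C\mapsto R(C\otimes E_{b_i}\otimes E_{b_j})$ is injective on $L_{ij}$, by 2.4 with $r=2$, $p=1$. So every functional on $L_{ij}$ is the coefficient of $E_{b_i}\otimes E_{b_j}$ in an equivariant map $\Psi_{ij}$ from the exterior algebra of this pair of blocks to $\operatorname{End}V_i\otimes\operatorname{End}V_j$. Otherwise every functional on $L_{ij}$ is a combination of traces, and we take $\Psi_{ij}$ scalar-valued. In both cases the values on $L_{ij}$ are torus-invariant, hence diagonal.

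Choose the functionals so that their product is nonzero on $D_m$. By Step 1 and 2.3, the $W$-average of $(\bigotimes\Psi_{ij})(D_m)\otimes\bigotimes E_{b_i}$ vanishes. Consider its coefficient with all indices in $B_i$ equal to $b_i$, choosing any index in blocks missing $I$. Only permutations fixing the $b_i$ contribute, and all contribute the same nonzero number. This is a contradiction.

*Step 4.* If $|I|\ge4$ we are done, since $R(Y)\ne0$ forces $s\ge1$. By the last sentence of 2.4, $I$ is not contained in one block. After renumbering, it remains to treat $I=I_1\cup\{b\}$ with $I_1\subset B_1$, $|I_1|=2$ and $b\in B_2$.

Expand $D_m$ in powers of $\sum_{c\in B_3\cup\dots\cup B_r}\gamma_{bc}$. The trace in a suitable degree extracts a nonzero coefficient $C$ of the form in 2.4, and $R(CY)=0$. The index $c_d$ supplies $\prod_{I_1}\gamma_{a*}$ and one factor $E_b$.

By 2.4 we must have $s\ge2$ and $n_2\ge2$, and $Y$ cannot supply a second factor $E_b$. Hence another vertex of $B_2$ has exponent $d-1$. So $m$ has four entries $\ge d-1$, and $\deg D\ge(4d-1)+2$. $\square$

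*Proof of 1.1(b), (c).* Lemma 2.5 gives the range in (b), which is trivial for $d=0$. It also embeds $\mathcal K$ into the space of coefficients $D_m$ for which $m$ has four entries $\ge d-1$. This space has dimension $O(d^{k-4})$. The outdegree vectors lie in $[0,n]^k$ and contain a translate of $\{0,\dots,d\}^k$, so $\sigma\sim n^k/|W|$.

For sharpness, take the blocks $\{1,2\}$, $\{3,4\}$ and put
$$\ell=x_1+\dots+x_4,\qquad q=x_1^2+\dots+x_4^2-\ell^2/4,\qquad S_0=\{12,34,14,23\}.$$
The $W$-average of $\alpha_{S_0}/\Delta$ is $\det X_1+\det X_2-\frac12\operatorname{tr}X_1\operatorname{tr}X_2$. So (1) gives
$$\langle\Delta q,\alpha_{S_0}\rangle=-16.\tag{3}$$

Write $\operatorname{diag}(\Omega_1,\Omega_2)$ as the curvature $\Omega^0$ of $Gr(2,4)$ plus the block-diagonal part of $\Theta=(\sum_{c\in B_0}\theta_{ac}\theta_{cb})$. Since $\operatorname{tr}\Omega^0=\operatorname{tr}(\Omega^0)^2=0$, counting degrees in $\Theta$ gives
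$$(\ell^{4d-1}q)(\Omega)=2(\operatorname{tr}\Theta)^{4d-1}\operatorname{tr}(\Omega^0\Theta).\tag{4}$$
The functional $X\mapsto(\operatorname{tr}\Theta)^{4d-1}\operatorname{tr}(X\Theta)$ is $U(4)$-invariant, hence proportional to $\operatorname{tr}X$. So (4) vanishes.

On the other hand, let $S$ consist of $S_0$ and $4d-1$ edges to the root. Then $\langle\Delta\ell^{4d-1}q,\alpha_S\rangle=-16\,(4d-1)!$. Thus $\ell^{4d-1}q\in\mathcal I\setminus\mathcal J$, which completes (b).

For $Gr(2,4)$ itself, (3) gives $q\in\mathcal I\setminus\mathcal J$. By 2.2 there is an invariant quadratic $g$ whose value $g(v^0)$ on this Grassmannian is nonzero but has zero $U(2)^2$-average. For general ranks, let $L$ consist of two indices from each of two blocks. Consider
$$\Big(\sum_{a\in L}v_a\Big)^{\delta_\Gamma(L)}g(v_L)\prod_{a\notin L}v_a^{m_a},\qquad0\le m_a<d.$$
The first factor is a multiple of the product of all edges leaving $L$, so $g(v_L)$ may be replaced by $g(v^0)$. The other factors are $U(2)^2$-invariant, so $R$ kills these elements. Their terms of highest degree in $y$ show that their $W$-averages are linearly independent for distinct blockwise sorted $m$. Hence $\dim\mathcal K\ge d^{k-4}/|W|$. $\square$

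### On flags with bounded steps

Now let $d=0$. For a *pair* $e=\{i,j\}$, let $\mathcal E_e$ be the set of edges between $B_i$ and $B_j$. The degrees in the different pairs define an $H$-stable multigrading. Order the pairs linearly. The *leading term* of an element is its component of lexicographically largest multidegree.

Insert the edges of a forest $F\subset\Gamma$ pair by pair. The resulting sequence of partitions into connected classes is the *history* of $F$.

**2.6. Lemma.** *The leading terms of $A(\Gamma)$ span $\bigoplus_\eta U_\eta$, where $\eta$ runs over histories and $\dim U_\eta$ is the number of forests with history $\eta$. Here $U_\eta=\bigotimes_eU_{\eta,e}$. If the step at $e$ changes the partition $\pi$ to $\pi'$, then $U_{\eta,e}\subset A(\mathcal E_e/\pi)$ consists of the elements involving only those $\gamma_S$ for which adding $\mathcal E_e\setminus S$ to $\pi$ gives $\pi'$.*

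*Proof.* Let $\mathcal E$ be a set of edges of a graph $G$. Sort the monomials $\gamma_S$ by the partition $\pi$ into components of $\mathcal E\setminus S$. This gives a direct sum $A(\mathcal E)=\bigoplus A(\mathcal E)_\pi$, and $\dim A(\mathcal E)_\pi$ counts the forests in $\mathcal E$ with components $\pi$. This is the dual form of the Orlik–Terao decomposition; see [Be, Proposition 2.2, Corollary 3.2].

For a non-loop edge $\varepsilon$, taking the coefficient of $\gamma_\varepsilon$ is differentiation along $\alpha_\varepsilon$. It maps $A(G)$ onto $A(G-\varepsilon)$. The kernel contains $A(G/\varepsilon)$, and equals it by 2.1.

Let $\sum\gamma_S\otimes D_S$ be the part of highest $\mathcal E$-degree of an element of $A(G)$. Then $D_S\in A(G-S)$ involves no edge of $\mathcal E\setminus S$. So it lies in $A((G-\mathcal E)/\pi)$. These highest parts therefore lie in
$$\bigoplus_\pi A(\mathcal E)_\pi\otimes A((G-\mathcal E)/\pi).$$
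They span this space, since both dimensions count the forests of $G$. Now iterate over the pairs. $\square$

We distinguish four kinds of step at $e=\{i,j\}$:

- It is *idle* if no classes merge.
- It is *simple* if exactly two classes merge.
- It is *thin* if it is simple and only one edge of $\mathcal E_e$ joins these two classes.
- It is *double* if the vertices of $B_i\cup B_j$ were in distinct classes and two edges $\varepsilon_1,\varepsilon_2$ are inserted.

For a double step, let $C$ be a component of the graph $(B_i\cup B_j;\varepsilon_1,\varepsilon_2)$ not containing $\varepsilon_2$, and let $x\in(B_i\cup B_j)\setminus C$. A *witness* for $(e,C,x)$ is a path from $C$ to a vertex $u$, made of edges of thin steps, with two properties:

- The edge $ux$ belongs to an idle pair $e^*$ that comes after $e$ and after all pairs of the path.
- The vertices $u$ and $x$ are in different classes at $e^*$.

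A history is *good* if all its steps are idle, simple or double, and, for some labelling of the double steps' edges, all triples $(e,C,x)$ have witnesses with distinct pairs $e^*$. This property is $W$-invariant.

**2.7. Lemma.** *$R$ is injective on $\big(\bigoplus_{\eta\ \mathrm{good}}U_\eta\big)^W$.*

*Proof.* Fix a multidegree, and let $D$ be in the kernel. For $\varepsilon\in\mathcal E_e$ define *tests* on the monomials of the pair $e$ by
$$\mathrm{in}_\varepsilon(\gamma_S)=[\varepsilon\in S],\qquad\mathrm{out}_\varepsilon=1-\mathrm{in}_\varepsilon .$$
The constant $1$ is also a test.

In degree $t>0$, all tests factor through $\gamma_S\mapsto\sum_{ab\in S}E_a\otimes E_b$. This is the restriction of an equivariant map, namely the adjoint of the derivation action $\operatorname{End}M\to\operatorname{End}\Lambda^tM$ for $M=V_i\otimes V_j^*$. In degree $0$ use $1\mapsto1\otimes1$. By 2.3, every product of tests, one for each pair, kills $D$.

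For a good $\eta$, the space $U_\eta$ has dimension at most $1$ in our multidegree. When it is nonzero, we choose tests that do not vanish on it.

At a simple step, let $\mu$ edges join the two classes. Then $U_{\eta,e}$ is spanned by the product of all other non-loop edges times $(\sum s_\varepsilon\gamma_\varepsilon)^t$, where $0\le t<\mu$ and $s_\varepsilon=\pm1$. The test $\mathrm{out}_\varepsilon$ gives $t!$ times the $t$-th elementary symmetric function of the signs other than $s_\varepsilon$. If all these values vanished, then the coefficients of $z^t$ and $z^{t+1}$ in $\prod(1+s_\varepsilon z)$ would vanish. Rolle's theorem forbids this. Choose an $\varepsilon$ with nonzero value.

At a double step use $\mathrm{out}_{\varepsilon_1}$. At each witness pair $e^*$ use $\mathrm{in}_{ux}$. At the other idle steps use $1$.

Suppose this product is nonzero on $U_{\eta'}$ in the same multidegree, with $\eta'\ne\eta$ good. Let $e$ be the first step at which the histories differ. If $\eta$ is idle there, the degree forces $\eta'$ to be idle. If $\eta$ is simple, the test forces $\eta'$ to merge the same two classes, and the degree excludes a double step.

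So $\eta$ is double at $e$, and $\eta'$ inserts $\varepsilon_1$ and an edge other than $\varepsilon_2$. This edge joins some component $C$ not containing $\varepsilon_2$ to some $x\notin C$. The tests along the witness path now force $u$ and $x$ into one class of $\eta'$ before $e^*$. Then $ux$ is a loop, and $\mathrm{in}_{ux}$ kills $U_{\eta',e^*}$. This is a contradiction.

Hence every component of $D$ vanishes. $\square$

**2.8. Lemma.** *Let all ranks be at most $\kappa$. Choose a forest $F$ on $\{1,\dots,n\}$ and an order of the pairs, uniformly and independently. The probability that $F\subset\Gamma$ and its history is not good tends to $0$. On the event $F\subset\Gamma$, the order of the $W$-stabilizer of the history has bounded second moment.*

*Proof.* A forest with $c$ components of sizes $t_i$ lies in $n^{c-2}\prod t_i\ge n^{c-1}/c$ spanning trees. A tree contains at most $n^{c-1}/(c-1)!$ forests with $c$ components. Since $t_i\le2^{t_i-1}$, for every edge set $F_0$ we get
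$$\#\{F\supset F_0\text{ with }c\text{ components}\}\le\frac{c}{(c-1)!}\Big(\frac2n\Big)^{|F_0|}n^{n-2}.\tag{5}$$

Call a pair *multiple* if it contains at least two edges of $F$, and let $N$ be the number of such pairs. Bounding the factorial moments of $N$ by (5) gives $\mathbb E\,t^{N+c}=O(1)$ for every fixed $t\ge1$.

The stabilizer fixes each non-isolated vertex $a$ outside the blocks of multiple pairs. Indeed, it preserves the first merger of $\{a\}$ with another class, and that class contains a vertex of a different block. So its order is at most $(\kappa!)^{2N+c}$. This proves the second claim.

Fix integers $L_0\ll L\ll L'$. Let $\bar F$ be the multigraph obtained from $F$ by collapsing the blocks. We may assume the following.

1. Every connected subgraph of $\bar F$ with at most $L'$ edges has at most one cycle.
2. Every vertex in the blocks of a multiple pair lies in a component of $F$ with more than $L'$ vertices.
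3. At most $L_0$ edges meet the blocks of multiple pairs.

A violation of 1 with $m$ edges has $O(n^{m-1})$ choices, each of probability $O(n^{-m})$. A violation of 2, consisting of the small component and two edges of the pair, has $O(n^m)$ choices if it has $m$ edges. Each has probability $O(n^{-m-1})$, by (5) on the remaining vertices. The expected number of edges in 3 is $O(1)$. Thus 1–3 fail with probability $O(1/L_0)+o(1)$.

Fix such an $F\subset\Gamma$ and a multiple pair $e=\{i,j\}$. By 1 it has exactly two edges. From each relevant component $C$, grow a subtree of $F$ in breadth-first order, adding vertices $u_1,\dots,u_L$ by edges in pairs $p_1,\dots,p_L$. By 1, all new vertices lie in distinct new blocks, also across different $C$ and $e$. By 1 and 3, for $t>L_0$ the pair $e_t^*$ containing $u_tx$ contains no edge of $F$.

Assign different residues modulo $2\kappa$ to the different $x$, and for each $x$ use only $t>L_0$ in its residue class. List $e,p_1,p_2,\dots$, inserting these $e^*_t$ just after $p_t$. The events that an entry is later in the random order than all preceding entries are independent. Hence the probability that no $e_t^*$ has this property is at most $\prod_t(1-\frac1{2t+1})$. This tends to $0$ as $L\to\infty$.

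For $e$ to be double, the $p_t$ thin, and the witnesses valid, it remains to check that:

- no two vertices of $B_i\cup B_j$ are connected before $e$;
- neither end of the edge in $p_t$ is connected before $p_t$ to another vertex of its two blocks;
- $u_t$ and $x$ are not connected before $e_t^*$.

These are $O(L)$ conditions. A failure requires all pairs along a specified path of $F$ to precede a specified pair. This path adds a second cycle to the grown configuration in $\bar F$. By 1, it has at least $L'-2\kappa L-2$ edges, with at most two in each pair. So each failure has probability $O(1/L')$.

Since $\mathbb EN=O(1)$, the claim follows by letting $n$, $L'$, $L$ and $L_0$ tend to infinity, in that order. $\square$

*Proof of 1.1(d).* The leading terms of $\mathcal K$ are $W$-invariant and killed by $R$. By 2.6 and 2.7, for every order of the pairs,
$$\dim\mathcal K\le\frac1{|W|}\sum_{\eta\text{ not good}}|\operatorname{Stab}\eta|\,\dim U_\eta .$$
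Average over the orders. By 2.8, (5) and the Cauchy–Schwarz inequality, the result is $o(n^{n-2}/|W|)$.

On the other hand, $\sigma|W|$ is at least the number of spanning trees of $\Gamma$. By the matrix-tree theorem this number is
$$n^{r-2}\prod(n-n_i)^{n_i-1}\ge(1-\kappa/n)^n\,n^{n-2}.$$
Hence $\dim\mathcal K=o(\sigma)$. $\square$

### Proof of Proposition 1.3

Let $\rho$ be the representation of $H$ on $M=\bigoplus_{i<j}V_i\otimes V_j^*$. The coefficients of $\exp\sum\operatorname{tr}X_i\Omega_i$ are, up to sign, the minors of $d\rho(X)$. So the orthogonal complement $\mathcal I^\perp\subset\mathcal S$ under $(\ ,\ )$ is spanned by the polynomials $\operatorname{tr}(\phi\,\Lambda^jd\rho(X))$ with $\phi$ invariant.

Let $\mathcal M$ be the span of the irreducible characters occurring in $\Lambda M$. Each of these polynomials, if nonzero, is the lowest term of $\operatorname{tr}(\phi\,\Lambda^j(\rho(e^X)-1))\in\mathcal M$. Hence $\dim\mathcal A\le\nu$. Equality would force all lowest terms of $\mathcal M$ to lie in $\mathcal I^\perp$.

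Take the blocks $\{1,2\},\dots,\{7,8\}$. Put $f=\ell^{14}qq'$, where $q'$ is $q$ in the variables $x_5,\dots,x_8$. Let $\Theta,\Theta'$ be the contributions of the $16$ edges between the two halves. As in (4),
$$f(\Omega)=4(\operatorname{tr}\Theta)^{14}\operatorname{tr}(\Omega^0\Theta)\operatorname{tr}(\Omega'^0\Theta').$$
A $U(4)\times U(4)$-invariant bilinear form on $\mathfrak{gl}_4\times\mathfrak{gl}_4$ is a multiple of the product of traces. So $f\in\mathcal I$.

Let $S$ consist of all edges of $K_8$ except $13,35,57,71,24,68$. By (3), $\langle\Delta f,\alpha_S\rangle=\pm14!\cdot16^2$. With $t_a=e^{x_a}$, antisymmetrize
$$t_1t_3t_5t_7\,t_2t_6\prod_{ab\in S}(t_a-t_b)$$
over $W$ and divide by the Weyl denominator. By (1), the lowest term of the result is not orthogonal to $f$. It remains to show that the result lies in $\mathcal M$, up to a fixed product of determinants.

By Weyl's formula, it is a combination of characters of highest weights $z-(1,0,1,0,\dots)$. Here $z$ is the score vector of a tournament containing a directed $4$-cycle through all four blocks.

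Suppose $c$ edges of this tournament go from $B_i$ to $B_j$. Under $SU(2)^2$, the module $\Lambda^c(V_i\otimes V_j^*)$ is trivial for $c=0,4$. It has spins $(\frac12,\frac12)$ for odd $c$, and equals $(1,0)\oplus(0,1)$ for $c=2$. In the last case choose a summand containing the weight of the orientation.

Each block now carries a tensor product of spins $\frac12$ and $1$. Their sum exceeds the required spin by a nonnegative integer. So the required spin occurs, unless it is $0$ and the product is a single spin $1$.

Reversing the cycle preserves $z$ and changes the parity of $c$ on its four pairs. If two blocks have no spin $\frac12$, then at least three of these pairs are even, and after reversal every block has one. So we may assume that at most one block has no spin $\frac12$. If this block is exceptional, take the other summand of the corresponding $\Lambda^2$. Now every required spin occurs. $\square$

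## §3. Some further problems.

**Problem 1.** Find generators of $\mathcal I/\mathcal J$. The relations $\ell^{4d-1}q$ and $\ell^{14}qq'$ are first examples.

**Problem 2.** Find the rate of convergence in 1.1(d). How fast may the ranks grow with $n$?

**Problem 3.** Determine the ranks for which $\dim\mathcal A=\nu$.
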